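\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\title[Dixmier averaging and approximate encryption]{Simultaneous Dixmier averaging and the key length of approximate quantum encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L07; 81P45, 81P94}
\keywords{Dixmier averaging, randomizing channels, noncommutative Khintchine inequality}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\begin{abstract}
We prove that a channel on the $d\times d$ matrices which sends every state to within
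trace distance $\e\geq d^{-1/4}$ of the maximally mixed state has at least $cd/\e^2$
Kraus operators. This matches the known constructions, and shows that the optimal key length
for approximate unitary encryption of $n$ qubits is $n+2\log_2(1/\e)+O(1)$ when $\e\geq2^{-n/4}$.
We also show that this formula fails, by an unbounded number of bits, at $\e=2^{-n/2}$.
\end{abstract}
\maketitle

\section{Introduction}
By Dixmier's theorem (Chapter III.5 in \cite{dixmier}), the trace of an element of a finite
factor is a norm limit of averages of its unitary conjugates. In the matrix algebra $\IM_d$,
a single average can serve all elements at once, and this paper is about how long such an
average has to be. For $0<\e\le1$, let $k(d,\e)$ be the least $k$ for which there are
unitary matrices $u_1,\ldots,u_k\in\IM_d$ such that
\[
\Bigl\|\frac1k\sum_{i=1}^k u_i^*au_i-\frac{\Tr(a)}{d}1\Bigr\|\le\e\|a\|
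\]
for all self-adjoint $a\in\IM_d$.

The problem is better known in its dual form. A \emph{channel} on $\IM_d$ is a
trace-preserving completely positive map $\Phi\colon\IM_d\to\IM_d$. The \emph{Kraus rank} of
a completely positive map is the least number of terms in an expression
$\Phi(a)=\sum_i v_iav_i^*$. A channel $\Phi$ is called \emph{$\e$-randomizing} if
\[
\|\Phi(\rho)-d^{-1}1\|_1\le\e
\]
for every density matrix $\rho$, where $\|\cdot\|_1$ is the trace norm.
Thus $k(d,\e)$ is the least $k$ for which some channel $\rho\mapsto\frac1k\sum_i u_i\rho u_i^*$
is $\e$-randomizing. For $d=2^n$, such a channel is a scheme for encrypting $n$ qubits.
The index $i$ is the secret key, and $\Phi(\rho)$ is what is seen by someone who does not know it.

Perfect encryption takes $2n$ bits of key (\cite{amtw,br}). Hayden, Leung, Shor, and Winter
(\cite{hlsw}) discovered that a small error halves this cost: $O(d\log d/\e^2)$ unitary matrices
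are enough. Explicit schemes were found by Ambainis and Smith (\cite{as}).
The logarithm was removed by Dickinson and Nayak (\cite{dn}), who used Pauli matrices, and by
Aubrun (\cite{aubrun}), who used Haar distributed unitary matrices and controlled the error in the
operator norm. Hence
\begin{equation}\label{eq:upper}
k(d,\e)\le Cd/\e^2
\end{equation}
for a universal constant $C$, and $n+2\log_2(1/\e)+O(1)$ bits suffice.

In the other direction, the image of a pure state has rank at most $k$, which gives
\begin{equation}\label{eq:rank}
k\geq(1-\e/2)d
\end{equation}
for every $\e$-randomizing channel of Kraus rank $k$. The question whether the factor $\e^{-2}$
in (\ref{eq:upper}) is necessary was taken up in \cite{dn}, where a further lower bound
is obtained for Pauli schemes with very small $\e$. See \cite{lw} for the approximation of
other channels and for lower bounds of order $d$ in that setting. If the error is measured in
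the Hilbert--Schmidt or the operator norm, a second moment computation settles the question.
For the trace norm, to the best of our knowledge, it has remained open even for Pauli schemes
with $\e$ fixed and $d\to\infty$. We answer it for arbitrary channels.

\begin{thm}\label{thm:lower}
There is a universal constant $c>0$ such that, for all $d$ and $0<\e\le1$, the Kraus rank $k$
of every $\e$-randomizing channel on $\IM_d$ satisfies
\[
k\geq c\min\Bigl\{\frac{d}{\e^2},\ \Bigl(\frac{d^2}{\e}\Bigr)^{2/3},\ d^2\Bigr\}.
\]
\end{thm}

The first term is the smallest one when $\e\geq d^{-1/4}$. Together with (\ref{eq:upper}),
this determines the key length up to an additive constant.

\begin{cor}\label{cor:key}
For $d^{-1/4}\le\e\le1$, one has $cd/\e^2\le k(d,\e)\le Cd/\e^2$. In particular,
\[
\log_2k(2^n,\e)=n+2\log_2(1/\e)+O(1)
\]
uniformly in $n$ and $2^{-n/4}\le\e\le1$.
\end{cor}

One would now expect $k(d,\e)$ to be of order $\min\{d/\e^2,d^2\}$ for all $\e$.
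This is false, so some restriction on $\e$ is needed in Corollary~\ref{cor:key}.
By a \emph{Pauli matrix} in $\IM_{2^n}$, we mean a tensor product of $n$ matrices taken from
$1,\sigma_x,\sigma_y,\sigma_z$.

\begin{thm}\label{thm:pauli}
For infinitely many $n$, there are Pauli matrices $u_1,\ldots,u_k$ in $\IM_d$, $d=2^n$, with
\[
k\le\frac{4\log_2n}{n}\,d^2,
\]
such that $\rho\mapsto\frac1k\sum_iu_i\rho u_i^*$ is $d^{-1/2}$-randomizing.
\end{thm}

We do not know the order of $k(d,\e)$ in the range $d^{-1}\ll\e\ll d^{-1/4}$.

Both theorems turn on the transposition map. The usual way to bound a trace norm from below
is to compare second and fourth moments on random inputs (see, e.g., \cite{mww}), or to use the
noncommutative Khintchine inequality (\cite{lpp,hp}). This loses those components of
the channel that look like transpositions, and Theorem~\ref{thm:pauli} is proved by
hiding the whole error in such components. In fact, Theorem~\ref{thm:lower} is false
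if the error is only required to be small for a random input (Corollary~\ref{cor:mean}).
Our main observation is that, by complete positivity, these components are controlled by the
spectral gap of the channel (Lemma~\ref{lem:cs}). The spectral gap is in turn obtained, on a large
corner, from the noncommutative little Grothendieck inequality of Pisier and Haagerup
(\cite{pisier,haagerup}).

\section{Partial transposes and the Khintchine inequality}\label{sec:pt}

The trace $\Tr$ and the Schatten norms $\|\cdot\|_p$ are not normalized.
For a linear map $\Theta\colon\IM_d\to\IM_m$, we write $\|\Theta\|_{p\to p}$ for its norm with
respect to $\|\cdot\|_p$. Its adjoint $\Theta^*$ and its Hilbert--Schmidt norm $\|\Theta\|_{\HS}$
refer to the inner product $\Tr(b^*a)$. The Choi matrix of $\Theta$ is
\[
J(\Theta)=\sum_{i,j=1}^d e_{ij}\otimes\Theta(e_{ij})\in\IM_d\otimes\IM_m.
\]
One has $\|J(\Theta)\|_2=\|\Theta\|_{\HS}$. The map $\Theta$ is completely positive if and only if
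$J(\Theta)\geq0$, in which case its Kraus rank is the rank of $J(\Theta)$ (\cite{choi}).

For $W=\sum_{i,j}e_{ij}\otimes w_{ij}\in\IM_d\otimes\IM_m$, the partial transpose and the
partial trace are
\[
W^\Gamma=\sum_{i,j}e_{ij}\otimes w_{ji}\quad\mbox{and}\quad\Tr_1W=\sum_iw_{ii}.
\]
The involution $\Gamma$ preserves the trace and adjoints, and $\Tr(V^\Gamma W^\Gamma)=\Tr(VW)$.
In particular it is isometric for $\|\cdot\|_2$.
If $W$ is self-adjoint, then $w_{ij}^*=w_{ji}$, and so
\begin{equation}\label{eq:square}
\sum_{i,j}w_{ij}^*w_{ij}=\sum_{i,j}w_{ij}w_{ij}^*=\Tr_1(W^2)=\Tr_1((W^\Gamma)^2).
\end{equation}
The two maps $a\mapsto\Tr(a)1\pm a^{\mathrm T}$ on $\IM_d$ (cf.\ \cite{wh}) are completely positive,
since their Choi matrices are $1\pm F$, where $F$ is the flip. Hence
$\pm Z^\Gamma\le1\otimes\Tr_1Z$ for $Z\geq0$. Applying this to the positive and negative parts,
we get
\begin{equation}\label{eq:wh}
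\|Z^\Gamma\|\le\|\Tr_1|Z|\,\|
\end{equation}
for every self-adjoint $Z\in\IM_d\otimes\IM_m$.

We equip $\IM_d\otimes\IM_m$ with the norm
\[
\tn{W}=\max\Bigl\{\|W\|,\ \|W^\Gamma\|,\ \bigl\|\sum_{i,j}w_{ij}^*w_{ij}\bigr\|^{1/2},\
\bigl\|\sum_{i,j}w_{ij}w_{ij}^*\bigr\|^{1/2}\Bigr\}.
\]
The next lemma is a dual form of the two-variable version, due to Haagerup and Pisier (\cite{hp}),
of the Khintchine inequality of Lust-Piquard and Pisier (\cite{lpp}). We supply a proof, which
follows the truncation method of \cite{hp,hm}. The estimate by creation and annihilation operators is also
standard (compare the semicircular case in Section 3 of \cite{ozawa}).

\begin{lem}\label{lem:kh}
For every linear map $\Theta\colon\IM_d\to\IM_m$ and $W\in\IM_d\otimes\IM_m$, one has
\[
|\Tr(WJ(\Theta))|\le384\,d\,\|\Theta\|_{1\to1}\tn{W}.
\]
\end{lem}
\begin{proof}
Assume that $\tn{W}\le1$. Let $\Omega=\{\pm1\}^d\times\{\pm1\}^d$ carry the uniform probability
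measure, and put
\[
f(x,y)=\sum_{i,j}x_iy_jw_{ij}\quad\mbox{for }(x,y)\in\Omega.
\]
We let $f$ act on $L^2(\Omega;\IC^m)$ by multiplication. Let $\cH_r$ be the subspace of
functions whose Walsh expansions have degree at most $r$ in $x$ and at most $r$ in $y$.
Multiplication by $x_i$ equals $c_i+c_i^*$, where $c_i$ multiplies a Walsh monomial by $x_i$
if $x_i$ does not occur in it, and annihilates it otherwise. Since $\sum_ic_ic_i^*$ multiplies
each monomial by its degree in $x$, one has
\[
\sum_i\|c_i^*\xi\|^2\le r\|\xi\|^2\quad\mbox{and}\quad
\bigl\|\sum_ic_i\xi_i\bigr\|^2\le(r+1)\sum_i\|\xi_i\|^2
\]
for $\xi,\xi_i\in\cH_r$. (The second inequality is dual to the first one for $\cH_{r+1}$.)
We decompose multiplication by $y_j$ as $b_j+b_j^*$ in the same way.
The operators $c_i$ and $c_i^*$ commute with $b_j$ and $b_j^*$, and all of them commute with
$\IM_m$. For a unit vector $\xi\in\cH_r$, we obtain
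\begin{align*}
\bigl\|\sum_{i,j}c_ib_jw_{ij}\xi\bigr\|^2
 &\le(r+1)^2\sum_{i,j}\|w_{ij}\xi\|^2\le(r+1)^2,\\
\bigl\|\sum_{i,j}w_{ij}c_i^*b_j^*\xi\bigr\|^2
 &\le\bigl\|\sum_{i,j}w_{ij}w_{ij}^*\bigr\|\sum_{i,j}\|c_i^*b_j^*\xi\|^2\le r^2,\\
\bigl\|\sum_{i,j}c_iw_{ij}b_j^*\xi\bigr\|^2
 &\le(r+1)\|W\|^2\sum_j\|b_j^*\xi\|^2\le r(r+1),\\
\bigl\|\sum_{i,j}b_jw_{ij}c_i^*\xi\bigr\|^2
 &\le(r+1)\|W^\Gamma\|^2\sum_i\|c_i^*\xi\|^2\le r(r+1).
\end{align*}
Thus $f$ maps $\cH_r$ into $\cH_{r+1}$ with norm at most $4(r+1)$. The same is true of $f^*$,
whose coefficient matrix $(W^\Gamma)^*$ has the same $\tn{\cdot}$-norm as $W$.
Consequently, $f^*f$ and $ff^*$ have norm at most $8\cdot12=96$ on $\cH_1$.

Define $g=f\chi_{(192,\infty)}(|f|)$ pointwise on $\Omega$. Then
\[
\|f-g\|\le192,\quad g^*g\le192^{-2}(f^*f)^2,\quad gg^*\le192^{-2}(ff^*)^2,
\]
so that $g$ and $g^*$ have norm at most $1/2$ on $\cH_1$.
Put $w'_{ij}=\IE[x_iy_jg]$ and $W'=\sum e_{ij}\otimes w'_{ij}$. We claim that $\tn{W'}\le1/2$.
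The last two terms in the definition of $\tn{W'}$ are bounded by Bessel's inequality, applied to
$g\xi$ and $g^*\xi$ for constant $\xi$. The first term is bounded by means of
\[
\sum_{i,j}\langle w'_{ij}\xi_j,\eta_i\rangle
=\Bigl\langle g\sum_jy_j\xi_j,\ \sum_ix_i\eta_i\Bigr\rangle_{L^2(\Omega;\IC^m)},
\]
and the second by the same identity with the roles of $x$ and $y$ exchanged. This proves the claim.

The rank-one matrix $yx^{\mathrm T}=\sum x_iy_je_{ji}$ has trace norm $d$. Therefore
\[
|\Tr((W-W')J(\Theta))|=\bigl|\IE\Tr\bigl((f-g)\Theta(yx^{\mathrm T})\bigr)\bigr|
\le192\,d\,\|\Theta\|_{1\to1}.
\]
It follows that the norm $\gamma$ of the functional $W\mapsto\Tr(WJ(\Theta))$ with respect to
$\tn{\cdot}$ satisfies $\gamma\le192\,d\,\|\Theta\|_{1\to1}+\gamma/2$.
\end{proof}

We would like to take for $W$ a spectral projection of the Choi matrix of the channel.
The obstacle is the term $\|W^\Gamma\|$, and the following lemma is what allows us to remove it.
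Here complete positivity plays the part that positivity of the coefficients plays in
the Hardy--Littlewood majorant inequality for $L^4$.

\begin{lem}\label{lem:cs}
For completely positive maps $\Phi,\Psi\colon\IM_d\to\IM_m$, one has
\[
\|J(\Psi)^\Gamma J(\Phi)^\Gamma\|_2^2\le\|\Psi^*\circ\Phi\|_{\HS}\,\|\Psi\circ\Phi^*\|_{\HS}.
\]
\end{lem}
\begin{proof}
Write $\Phi(a)=\sum_\alpha v_\alpha av_\alpha^*$ and $\Psi(a)=\sum_\beta z_\beta az_\beta^*$.
Since $\sum_le_{li}ae_{jl}=a_{ij}1$ for $a\in\IM_d$, one has
\[
J(\Psi)^\Gamma J(\Phi)^\Gamma=\sum_{i,j}e_{ij}\otimes\sum_l\Psi(e_{li})\Phi(e_{jl})
=\sum_{\alpha,\beta}z_\beta^*v_\alpha\otimes z_\beta v_\alpha^*.
\]
For $s=(\alpha,\beta)$, put $a_s=z_\beta^*v_\alpha$ and $b_s=z_\beta v_\alpha^*$.
By the Cauchy--Schwarz inequality,
\begin{align*}
\bigl\|\sum_sa_s\otimes b_s\bigr\|_2^2
&=\sum_{s,t}\Tr(a_s^*a_t)\Tr(b_s^*b_t)\\
&\le\Bigl(\sum_{s,t}|\Tr(a_s^*a_t)|^2\Bigr)^{1/2}\Bigl(\sum_{s,t}|\Tr(b_s^*b_t)|^2\Bigr)^{1/2}\\
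&=\bigl\|\sum_sa_s\otimes\overline{a_s}\bigr\|_2\,\bigl\|\sum_sb_s\otimes\overline{b_s}\bigr\|_2.
\end{align*}
Now $\sum_sa_s\otimes\overline{a_s}$ is the matrix, in the basis of matrix units, of the map
$x\mapsto\sum_sa_sxa_s^*$, which is $\Psi^*\circ\Phi$. Similarly,
$\sum_sb_s\otimes\overline{b_s}$ is the matrix of $\Psi\circ\Phi^*$.
\end{proof}

\section{Kraus rank of randomizing channels}\label{sec:lower}

The noncommutative little Grothendieck inequality (\cite{pisier}; we use the constant from the
Appendix of \cite{haagerup}) says that, for every bounded linear map $T$ from a
$\mathrm{C}^*$-algebra $A$ into a Hilbert space, there are states $\p$ and $\psi$ on $A$ such that
\[
\|Tb\|^2\le\|T\|^2\bigl(\p(b^*b)+\psi(bb^*)\bigr)\quad\mbox{for all }b\in A.
\]
It gives a spectral gap once we discard at most half of the output space.

\begin{lem}\label{lem:corner}
Let $\Phi_0$ be an $\e$-randomizing channel on $\IM_d$. Then there is a projection $p\in\IM_d$
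such that the maps
\[
\Phi(a)=p\Phi_0(a)p,\quad R(a)=d^{-1}\Tr(a)p,\quad\Delta=\Phi-R
\]
from $\IM_d$ into $p\IM_dp$ satisfy $\|\Delta\|_{1\to1}\le2\e$, $\|\Delta\|_{2\to2}\le7\e$, and
\[
\Phi(1)\le6p,\quad\Phi^*(p)\le1,\quad\Tr\Phi(1)\geq(1/2-\e)d.
\]
\end{lem}
\begin{proof}
Let $\Delta_0(a)=\Phi_0(a)-d^{-1}\Tr(a)1$. One has $\|\Delta_0(a)\|_1\le\e\|a\|_1$ for
self-adjoint $a$, and hence $\|\Delta_0\|_{1\to1}\le2\e$. By duality,
\[
\|\Delta_0^*(b)\|_2\le\sqrt d\,\|\Delta_0^*(b)\|\le2\e\sqrt d\,\|b\|.
\]
So there are density matrices $h_1$ and $h_2$ such that
\[
\|\Delta_0^*(b)\|_2^2\le4\e^2d\bigl(\Tr(h_1b^*b)+\Tr(h_2bb^*)\bigr)\quad\mbox{for all }b\in\IM_d.
\]
Put $h=h_1+h_2+\Phi_0(d^{-1}1)$ and $p=\chi_{[0,6/d]}(h)$. Since $\Tr h=3$, one has $\Tr p\geq d/2$.
The compression by $p$ of each of the three summands of $h$ is at most $(6/d)p$.
This gives $\Phi(1)\le6p$, and also
\[
\|\Delta^*(b)\|_2^2=\|\Delta_0^*(b)\|_2^2\le48\e^2\|b\|_2^2\quad\mbox{for }b\in p\IM_dp,
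\]
whence $\|\Delta\|_{2\to2}\le7\e$. Compression does not increase the trace norm, so
$\|\Delta\|_{1\to1}\le2\e$. Finally, $\Phi^*(p)=\Phi_0^*(p)\le1$, and
$d^{-1}\Tr\Phi(1)=\Tr(p\Phi_0(d^{-1}1))\geq d^{-1}\Tr p-\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Phi_0$ be an $\e$-randomizing channel of Kraus rank $k$. By (\ref{eq:rank}), one has $k\geq d/2$.
This proves the theorem for $\e>1/8$, and there is nothing to prove if $k>d^2/32$.
So we assume that $\e\le1/8$ and $k\le d^2/32$.
Take $\Phi$, $R$, and $\Delta$ as in Lemma~\ref{lem:corner}, and identify $p\IM_dp$ with $\IM_m$,
where $m\le d$. The Choi matrix $J=J(\Phi)$ is positive, has rank at most $k$, and satisfies
$\Tr J=\Tr\Phi(1)\geq3d/8$. Put
\[
\ell=8k/d\geq4\quad\mbox{and}\quad P=\chi_{[1/\ell,\infty)}(J).
\]
Then $\Tr P\le k$, $P\le\ell J$, and
\begin{equation}\label{eq:mass}
\Tr(PJ)\geq\frac{3d}{8}-\frac k\ell=\frac d4.
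\end{equation}
Let $\Psi\colon\IM_d\to\IM_m$ be the completely positive map with $J(\Psi)=P$.
Since $\ell\Phi-\Psi$ is completely positive, one has
\begin{equation}\label{eq:marginal}
\Tr_1P=\Psi(1)\le6\ell\quad\mbox{and}\quad\Psi^*(1)\le\ell.
\end{equation}

We first apply Lemma~\ref{lem:cs} to $\Phi$ and $\Psi$. The maps
\[
(\Psi^*\circ R)(a)=d^{-1}\Tr(a)\Psi^*(1)\quad\mbox{and}\quad(\Psi\circ R^*)(b)=d^{-1}\Tr(b)\Psi(1)
\]
have Hilbert--Schmidt norm at most $6\ell$, by (\ref{eq:marginal}).
The maps $\Psi^*\circ\Delta$ and $\Psi\circ\Delta^*$ have Hilbert--Schmidt norm at most
$\|\Psi\|_{\HS}\|\Delta\|_{2\to2}\le7\e\sqrt k$. As $\Phi=R+\Delta$, we conclude that
\begin{equation}\label{eq:K}
\|P^\Gamma J^\Gamma\|_2\le K:=6\ell+7\e\sqrt k.
\end{equation}

Next, we delete the large eigenvalues of the self-adjoint matrix $P^\Gamma$. Let
\[
t=\sqrt{6\ell}+\frac{16K\sqrt k}{d}>1,
\]
and define
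\[
Q=\chi_{(t,\infty)}(|P^\Gamma|),\quad Z=QP^\Gamma,\quad W=P-Z^\Gamma.
\]
The matrices $Z$ and $W$ are self-adjoint, and $W^\Gamma=(1-Q)P^\Gamma$ has norm at most $t$.
By (\ref{eq:square}) and (\ref{eq:marginal}),
\[
\Tr_1((W^\Gamma)^2)\le\Tr_1((P^\Gamma)^2)=\Tr_1P\le6\ell\le t^2.
\]
Since $|Z|\le t^{-1}(P^\Gamma)^2$, the inequality (\ref{eq:wh}) gives $\|Z^\Gamma\|\le6\ell/t\le t$,
and so $\|W\|\le1+t$. In view of (\ref{eq:square}), these estimates show that
\begin{equation}\label{eq:test}
\tn{W}\le2t.
\end{equation}

The deletion has little effect on the pairing with $J$. Indeed,
$\|Q\|_2\le t^{-1}\|P^\Gamma\|_2\le\sqrt k/t$, and (\ref{eq:K}) yields
\[
|\Tr(Z^\Gamma J)|=|\Tr(QP^\Gamma J^\Gamma)|\le\frac{K\sqrt k}{t}\le\frac d{16}.
\]
Moreover, $\|Z\|_1\le t^{-1}\|P^\Gamma\|_2^2\le k$, so that $|\Tr W|\le2k\le d^2/16$.
Since $J(R)=d^{-1}1$, it follows from (\ref{eq:mass}) that
\[
\Tr(WJ(\Delta))=\Tr(PJ)-\Tr(Z^\Gamma J)-d^{-1}\Tr W\geq\frac d8.
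\]
On the other hand, by Lemma~\ref{lem:kh} and (\ref{eq:test}), the left hand side is at most
$384\,d\cdot2\e\cdot2t$. Substituting the values of $t$, $K$, and $\ell$, we arrive at
\[
\frac1{12288}\le\e t
=\Bigl(48\,\frac{\e^2k}{d}\Bigr)^{1/2}+112\,\frac{\e^2k}{d}+768\,\frac{\e k^{3/2}}{d^2}.
\]
Hence at least one of $\e^2k/d$ and $\e k^{3/2}/d^2$ is bounded below by a positive universal constant.
This proves the theorem.
\end{proof}

\section{Pauli matrices and the simplex code}\label{sec:pauli}

Let $q$ be a power of $2$, and let $\cP$ be the set of the $q^2$ Pauli matrices in $\IM_q$.
Each $u\in\cP$ satisfies $u^{\mathrm T}=\sigma(u)u$ for a sign $\sigma(u)$.
Since $q^{-1/2}\cP$ is an orthonormal basis of $\IM_q$, one has
$\sum_{u\in\cP}u_{ij}\overline{u_{i'j'}}=q\delta_{i,i'}\delta_{j,j'}$. It follows that
\begin{equation}\label{eq:twirl}
\frac1{q^2}\sum_{u\in\cP}uau^*=\frac{\Tr(a)}q1\quad\mbox{and}\quad
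\frac1{q^2}\sum_{u\in\cP}\sigma(u)uau^*=\frac1qa^{\mathrm T}.
\end{equation}
Thus, using only the symmetric Pauli matrices saves about one bit of key, at the price of a small
multiple of the transposition. We impose many such conditions at once. They are chosen so that
each of the resulting transpositions acts on more than half of the qubits, as the nonzero words
of the binary simplex code do.

\begin{proof}[Proof of Theorem~\ref{thm:pauli}]
Let $s\geq1$, and put
\[
I=\IF_2^s\setminus\{0\},\quad r=|I|=2^s-1,\quad q=4^{s+1},\quad d=q^r.
\]
Then $\IM_d=\bigotimes_{\alpha\in I}\IM_q$ and $d=2^n$ with $n=2(s+1)r$.
For $\gamma\in\IF_2^s$, let $I_\gamma=\{\alpha\in I:\alpha\cdot\gamma=1\}$.
This set is empty for $\gamma=0$ and has $(r+1)/2$ elements otherwise.
Let $S$ be the set of the Pauli matrices $u=\bigotimes_\alpha u_\alpha\in\IM_d$ for which the sum
in $\IF_2^s$ of those $\alpha$ with $\sigma(u_\alpha)=-1$ is zero. Its indicator function is
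\[
\chi_S(u)=2^{-s}\sum_{\gamma\in\IF_2^s}\ \prod_{\alpha\in I_\gamma}\sigma(u_\alpha).
\]

Let $\rho\in\IM_d$ be a density matrix. For $\gamma\neq0$, take the marginal of $\rho$ on the
factors in $I_\gamma$, transpose it, and tensor it with the maximally mixed state on the remaining
factors. The result $\rho_\gamma$ is again a density matrix. Applying (\ref{eq:twirl}) to each
tensor factor, we get
\[
\frac1{d^2}\sum_{u\in S}u\rho u^*=2^{-s}\Bigl(d^{-1}1+\delta\sum_{\gamma\neq0}\rho_\gamma\Bigr),
\]
where $\delta=q^{-(r+1)/2}=2^{-(s+1)}d^{-1/2}$.
Taking the trace gives $|S|=2^{-s}(1+r\delta)d^2$. Therefore
\[
\Bigl\|\frac1{|S|}\sum_{u\in S}u\rho u^*-d^{-1}1\Bigr\|_1
=\frac{\delta}{1+r\delta}\Bigl\|\sum_{\gamma\neq0}(\rho_\gamma-d^{-1}1)\Bigr\|_1
\le2r\delta\le d^{-1/2}.
\]
Finally, $2^{s+1}\le n\le2(s+1)2^s$, and so
\[
|S|\le2^{1-s}d^2\le\frac{4(s+1)}n\,d^2\le\frac{4\log_2n}n\,d^2.\qedhere
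\]
\end{proof}

The same example shows that, even for fixed $\e$ and large $d$, Theorem~\ref{thm:lower} depends
on the error being small for every input.

\begin{cor}\label{cor:mean}
For every $\eta>0$, there is $0<\e<1$ with the following property. For every sufficiently large
power $d$ of $2$, there is an average $\Phi$ of at most $\eta d/\e^2$ conjugations by Pauli matrices
such that
\[
\IE\,\|\Phi(xx^*)-d^{-1}1\|_1\le\e,
\]
where $x$ is uniformly distributed on the unit sphere of $\IC^d$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:pauli}, there are a power $D>4$ of $2$ and a $D^{-1/2}$-randomizing average
$\Phi_D$ of at most $\eta D^2/4$ Pauli conjugations on $\IM_D$. Put $\e=2D^{-1/2}$, and let $d=ND$,
where $N$ is a power of $2$. The conditional expectation $E$ from $\IM_N$ onto the diagonal is
the average of the conjugations by the $N$ diagonal Pauli matrices. Hence $\Phi=E\otimes\Phi_D$ is
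an average of at most $\eta ND^2/4=\eta d/\e^2$ Pauli conjugations.
For a unit vector $x=(x_1,\ldots,x_N)\in(\IC^D)^N$, one has $\Phi(xx^*)=\bigoplus_i\Phi_D(x_ix_i^*)$, and so
\[
\|\Phi(xx^*)-d^{-1}1\|_1\le D^{-1/2}+\sum_{i=1}^N\bigl|\|x_i\|^2-N^{-1}\bigr|.
\]
Each $\|x_i\|^2$ has mean $N^{-1}$ and variance $D(d-D)/(d^2(d+1))\le D/d^2$.
The expectation of the last sum is therefore at most $N\sqrt D/d=D^{-1/2}$.
\end{proof}

\begin{thebibliography}{AMTW}

\bibitem[AMTW]{amtw}
A. Ambainis, M. Mosca, A. Tapp, and R. de Wolf,
Private quantum channels.
\emph{41st Annual Symposium on Foundations of Computer Science} (2000), 547--553.

\bibitem[AS]{as}
A. Ambainis and A. Smith,
Small pseudo-random families of matrices: derandomizing approximate quantum encryption.
\emph{APPROX--RANDOM 2004}, Lecture Notes in Comput. Sci. 3122, 249--260.

\bibitem[Au]{aubrun}
G. Aubrun,
On almost randomizing channels with a short Kraus decomposition.
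\emph{Comm. Math. Phys.} \textbf{288} (2009), 1103--1116.

\bibitem[BR]{br}
P. O. Boykin and V. Roychowdhury,
Optimal encryption of quantum bits.
\emph{Phys. Rev. A} \textbf{67} (2003), 042317.

\bibitem[Ch]{choi}
M.-D. Choi,
Completely positive linear maps on complex matrices.
\emph{Linear Algebra Appl.} \textbf{10} (1975), 285--290.

\bibitem[DN]{dn}
P. A. Dickinson and A. Nayak,
Approximate randomization of quantum states with fewer bits of key.
\emph{AIP Conf. Proc.} \textbf{864} (2006), 18--36.

\bibitem[Di]{dixmier}
J. Dixmier,
\emph{Von Neumann algebras.}
North-Holland, Amsterdam, 1981.

\bibitem[Ha]{haagerup}
U. Haagerup,
The Grothendieck inequality for bilinear forms on $\mathrm{C}^*$-algebras.
\emph{Adv. Math.} \textbf{56} (1985), 93--116.

\bibitem[HM]{hm}
U. Haagerup and M. Musat,
On the best constants in noncommutative Khintchine-type inequalities.
\emph{J. Funct. Anal.} \textbf{250} (2007), 588--624.

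\bibitem[HP]{hp}
U. Haagerup and G. Pisier,
Bounded linear operators between $\mathrm{C}^*$-algebras.
\emph{Duke Math. J.} \textbf{71} (1993), 889--925.

\bibitem[HLSW]{hlsw}
P. Hayden, D. Leung, P. W. Shor, and A. Winter,
Randomizing quantum states: constructions and applications.
\emph{Comm. Math. Phys.} \textbf{250} (2004), 371--391.

\bibitem[LW]{lw}
C. Lancien and A. Winter,
Approximating quantum channels by completely positive maps with small Kraus rank.
\emph{Quantum} \textbf{8} (2024), 1320.

\bibitem[LPP]{lpp}
F. Lust-Piquard and G. Pisier,
Non commutative Khintchine and Paley inequalities.
\emph{Ark. Mat.} \textbf{29} (1991), 241--260.

\bibitem[MWW]{mww}
W. Matthews, S. Wehner, and A. Winter,
Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding.
\emph{Comm. Math. Phys.} \textbf{291} (2009), 813--843.

\bibitem[Oz]{ozawa}
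N. Ozawa,
Dixmier approximation and symmetric amenability for $\mathrm{C}^*$-algebras.
\emph{J. Math. Sci. Univ. Tokyo} \textbf{20} (2013), 349--374.

\bibitem[Pi]{pisier}
G. Pisier,
Grothendieck's theorem for noncommutative $\mathrm{C}^*$-algebras, with an appendix on Grothendieck's constants.
\emph{J. Funct. Anal.} \textbf{29} (1978), 397--415.

\bibitem[WH]{wh}
R. F. Werner and A. S. Holevo,
Counterexample to an additivity conjecture for output purity of quantum channels.
\emph{J. Math. Phys.} \textbf{43} (2002), 4353--4357.

\end{thebibliography}
\end{document}
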